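\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\K}{\mathbb K}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Xu}{X^{\mathrm{uu}}}
\newcommand{\Wu}{W^{\mathrm{uu}}}
\newcommand{\wu}{w^{\mathrm{uu}}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\Wc}{\overline W}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Successive extrema and the strong unstable manifold]
{Successive extrema and the boundary of the strong unstable manifold in cyclic delay systems with monotone negative feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34K13; Secondary: 34K19}
\keywords{Monotone cyclic feedback, sign changes, invariant manifold, periodic solutions, interval map.}

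\begin{document}

\begin{abstract}
For cyclic systems of differential delay equations with monotone negative feedback, Ivanov and Lani-Wayda proved that the two-dimensional strong unstable manifold of zero is a graph, bounded by a periodic orbit which attracts all its nonzero states. We give a short proof of this theorem. The successive extrema of one component define a decreasing homeomorphism of an interval, and the two endpoints yield the periodic orbit. Neither a Poincar\'e-Bendixson theorem nor Floquet theory is used, and the necessary facts on sign changes are proved directly.
\end{abstract}

\maketitle

\section{Introduction}

If a dissipative vector field in the plane has an unstable focus as its only equilibrium, then the spirals leaving the focus fill the interior of a periodic orbit. Much of this planar picture survives in cyclic systems with monotone feedback. Poincar\'e-Bendixson theorems for such systems are due to Mallet-Paret and Smith \cite{MPSmith} for ordinary differential equations, and to Mallet-Paret and Sell \cite{MPS1,MPS2} in the presence of a delay. They rest on an integer-valued Lyapunov functional $V$ that counts sign changes.

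For $\dot x(t)=-\mu x(t)+f(x(t-1))$ with decreasing $f$, Walther (\cite{Wal91}, Theorem 10.1) found the analogue of the filled periodic orbit in the infinite-dimensional phase space, as a graph over the leading eigenspace at zero. Related descriptions are given in \cite{Wal95} for the slowly oscillating part of the attractor, in \cite{KWW} for positive feedback, and in \cite{KA} for state-dependent delay. Without delay, the states with at most one sign change form a cone of rank two; see \cite{FO} for the linear theory of such cones, and \cite{San}, \cite{KGM} for convergence to periodic orbits.

Ivanov and Lani-Wayda (\cite{IL}, Theorem 4.2) extended Walther's theorem to systems of any dimension. They obtain the graph property from the Floquet theory and the `stable times' of \cite{MPS1}, together with $C^1$ estimates for evolution operators. A local Lyapunov function and the Poincar\'e-Bendixson theorem of \cite{MPS2} then give a periodic limit set for each nonzero state of the manifold $W$. Finally, a construction with trapping regions shows that the basins of these orbits are open, so that there is only one.

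In the present paper we prove the same theorem, under the same hypotheses, with much less machinery. We follow the extrema of the component $x_0$. On the closure $\Wc$, an extremal value determines the whole state, and the waiting time for the next extremum is uniformly bounded. So each extremal value is mapped to the next one by a homeomorphism $h$. The values that come from $W$ turn out to form an interval $(\alpha,\beta)$, and $h$ interchanges $\alpha$ and $\beta$. This gives the periodic orbit, its attractivity and the equality with $\Wc\setminus W$ in one step.

Several ingredients are borrowed. The derivation of the graph property from sign changes of differences (Lemma \ref{graph}) follows the plan of \cite{Wal91} and \cite{IL}. Planar comparison of solutions goes back to Kaplan and Yorke \cite{KY} and is central in \cite{MPS2}, and return maps inside invariant manifolds are familiar from \cite{Wal91}, \cite{KWW}. The facts in Section 2 are known from \cite{MPS1} and \cite{IL}; we give short proofs for the only level needed, $V=1$. Thus no result of \cite{MPS1}, \cite{MPS2} or \cite{IL} is assumed. We use the basic theory of retarded equations \cite{HL}, invariance of domain, and two classical results needed even to state the theorem: the existence of the local strong unstable manifold, and the Jordan curve theorem.

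Section 2 treats sign changes in linear systems and the leading eigenspace. In Section 3 we show that $\Wc$ is a graph and construct $h$. Section 4 contains the main theorem.

\section{Cyclic feedback systems, sign changes and linearization}

\subsection{The system and the hypotheses}
For $N\ge0$ and $\tau\ge0$ consider
\begin{equation}\label{sys}
\left\{\begin{aligned}
\dot x_0&=f^0(x_0,x_1),\\
\dot x_i&=f^i(x_{i-1},x_i,x_{i+1}),\quad 1\le i\le N,
\end{aligned}\right.
\qquad x_{N+1}(t):=-x_0(t-\tau).
\end{equation}
The $f^i$ are $C^1$, vanish at the origin, and satisfy
\[
\partial_2f^0>0,\qquad \partial_1f^i\ge0,\quad \partial_3f^i>0\quad(1\le i\le N).
\]
This is the negative feedback system of \cite{IL}, with the minus sign moved from $f^N$ into $x_{N+1}$.

The state space is $\X=C(\K,\R)$ with the maximum norm, where $\K=[-\tau,0]\cup\{1,\dots,N\}$. The state $\bx(t)$ of a solution $x$ has the values $x_0(t+\theta)$ at $\theta\in[-\tau,0]$ and $x_i(t)$ at $i=1,\dots,N$. The following hypotheses from \cite{IL} hold throughout.

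\medskip
\textbf{(D)} Solutions exist for all $t\ge0$, and there is $R>0$ such that each of them eventually satisfies $\|\bx(t)\|\le R$.

\textbf{(A)} Zero is the only equilibrium. Among the roots of its characteristic equation, the largest real part is attained by a pair $\sigma\pm i\omega$ with $\sigma,\omega>0$.

\medskip
The solutions define a continuous semiflow with $C^1$ time-$t$ maps $\Phi_t$, and $S(t):=D\Phi_t(0)$ is the semigroup of the linearization at zero.

\subsection{Linear systems of the same type}
Differences of solutions of \eqref{sys}, and solutions of its variational equations, satisfy systems
\begin{equation}\label{lin}
\dot y_i=a_iy_{i-1}+c_iy_i+b_iy_{i+1}\quad(0\le i\le N),\qquad y_{N+1}(t)=-y_0(t-\tau),
\end{equation}
with continuous coefficients and $a_0=0$, $a_i\ge0$, $b_i>0$. (For a difference, average the partial derivatives of $f^i$ along a segment.)

If $y_0$ vanishes on a nondegenerate interval where \eqref{lin} holds, then so do $y_1,\dots,y_{N+1}$, one after the other. Hence a nonzero state never evolves into zero: step back by $\tau$ repeatedly or, for $\tau=0$, use uniqueness for ordinary differential equations. In particular, each $\Phi_t$ is injective. It also follows that for a nonzero solution of \eqref{lin}, $y_0$ cannot vanish on such an interval of length at least $\tau$.

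We also use the comparison principle for linear ordinary differential equations with nonnegative off-diagonal coefficients:
\begin{equation}\label{comp}
y_0(s),\dots,y_N(s)\le0\ \text{ and }\ y_{N+1}\le0\text{ on }[s,t]
\quad\Longrightarrow\quad y_0,\dots,y_N\le0\text{ on }[s,t].
\end{equation}

\subsection{States with at most one sign change}
Let $\Sigma$ be the set of nonzero $\psi\in\X$ that do not take values of strictly alternating signs at three points $\theta_1<\theta_2<\theta_3$ of $\K$. This is the level set $V=1$ of the functional from \cite{MPS1}. The set $\Sigma\cup\{0\}$ is closed and invariant under multiplication by real numbers.

The first lemma is proved with the classical variation diminishing property of tridiagonal matrices (compare \cite{GK}), here for one sign change.

\begin{lem}\label{inv}
If $y$ solves \eqref{lin} on $[0,\infty)$ and $\by(0)\in\Sigma$, then $\by(t)\in\Sigma$ for all $t\ge0$.
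\end{lem}

\begin{proof}
We know that $\by(t)\neq0$. Apply Euler's method on $[0,t]$ with step $\delta=\tau/m$ (for $\tau=0$, take $m=0$ and any $\delta>0$). A state is replaced by the vector $v=(v_{-m},\dots,v_N)$ of its values at $-m\delta,\dots,-\delta,0,1,\dots,N$. With $v_{N+1}:=-v_{-m}$, one step is
\[
v_j'=v_{j+1}\quad(j<0),\qquad
v_j'=\delta a_jv_{j-1}+(1+\delta c_j)v_j+\delta b_jv_{j+1}\quad(0\le j\le N).
\]
The local error is uniformly $o(\delta)$, so the method converges uniformly by Gronwall's inequality. Two sign changes of $\by(t)$ would therefore show up in the approximations. It suffices to prove that each step preserves the property of having at most one sign change, once $\delta$ is so small that $\delta a_j,\delta b_j\le1+\delta c_j$ on $[0,t]$.

Let $v$ have this property. After possibly replacing $v$ by $-v$, there is $k\in\{-m,\dots,N\}$ with $v_j\ge0$ for $j\le k$ and $v_j\le0$ for $k<j\le N+1$. Then $v_j'\ge0$ for $j<k$ and $v_j'\le0$ for $j>k+1$. It remains to exclude $v_k'<0<v_{k+1}'$ when $k<N$. If $k<0$, then $v_{k+1}'\le0$, since $a_0=0$. If $k\ge0$, then
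\[
v_k'\ge(1+\delta c_k)(v_k-|v_{k+1}|),\qquad
v_{k+1}'\le(1+\delta c_{k+1})(v_k-|v_{k+1}|),
\]
so $v_{k+1}'>0$ implies $v_k'>0$.
\end{proof}

A zero $s$ of $y_0$ is \emph{simple} if $\dot y_0(s)\ne0$, that is, if $y_1(s)\neq0$.

\begin{lem}\label{strict}
Let $y$ be as in Lemma \ref{inv}.
\begin{enumerate}
\item[a)] For some $t>0$, the state $\by(t)$ is an interior point of $\Sigma$.
\item[b)] All zeros of $y_0$ in $(3\tau,\infty)$ are simple.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $y_k(t)>0>y_{k+1}(t)$ for some $k\in\{0,\dots,N\}$. Since $\by(t)\in\Sigma$, it follows that
\begin{equation}\label{sign}
y_0\ge0\text{ on }[t-\tau,t],\qquad y_i(t)\ge0\ \ (i\le k),\qquad y_i(t)\le0\ \ (k<i\le N).
\end{equation}
(For $k=N$ the assumption says that $\by(t)$ is positive at both ends of $\K$.)

\medskip
1. We claim that for $s>0$ and $1\le k\le N$,
\begin{equation}\label{flank}
y_k(s)=0\ne y_{k+1}(s)\quad\Longrightarrow\quad y_{k-1}(s)\,y_{k+1}(s)<0.
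\end{equation}
Otherwise we may assume $y_{k+1}(s)<0$ and $y_{k-1}(s)\le0$. Then $\dot y_k(s)<0$, so $y_k>0>y_{k+1}$ on some interval $[r,s)$. There \eqref{sign} gives $y_{k-1}\ge0$ and $\dot y_{k-1}>c_{k-1}y_{k-1}$. Hence $y_{k-1}(s)>0$, a contradiction. This has two consequences for $s>0$.

(i) \emph{If $s$ is a non-simple zero of $y_0$, then $y_0(s)=\dots=y_{N+1}(s)=0$.} Indeed, a first nonzero entry of this list would violate \eqref{flank}.

(ii) \emph{If $y_0$ has no zero in $[s-\tau,s]$, then $\by(s)$ is interior to $\Sigma$.} Say $y_0>0$ there, so that $y_{N+1}(s)<0$. The list $y_0(s),\dots,y_{N+1}(s)$ has exactly one sign change, and by \eqref{flank} each zero in it has neighbors of opposite signs. So it consists of positive entries, at most one zero, and negative entries, in this order. All states near $\by(s)$ then belong to $\Sigma$.

For $\tau=0$, assertion b) follows from (i) and $\by(s)\ne0$, and then a) follows from (ii). From now on let $\tau>0$.

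\medskip
2. Let $s>0$ be a zero of $y_0$ with, say, $y_0>0$ just before $s$. Then $y_1<0$ at times arbitrarily close to $s$ from the left, since otherwise $\dot y_0\ge c_0y_0$ would give $y_0(s)>0$. By \eqref{sign} with $k=0$ and continuity,
\[
y_0\ge0\text{ on }[s-\tau,s],\qquad y_0(s),\dots,y_N(s)\le0.
\]
Let $s'\in[s,s+\tau)$ be maximal with $y_0=0$ on $[s,s']$. On $[s,s'+\tau]$ we have $y_{N+1}\le0$, so \eqref{comp} gives $y_0\le0$ and $\dot y_0\le c_0y_0$ there. By the maximality of $s'$, it follows that $y_0$ has no zero in $(s',s'+\tau]$.

\medskip
3. Choose $r\in[0,\tau]$ with $y_0(r)\ne0$. If there is no later zero, b) is trivial and (ii) gives a). Otherwise let $s$ be the first zero after $r$. By step 2, the first zero after $s'$, if there is one, exceeds $s'+\tau$. It is therefore simple, by (i). Applying step 2 to this zero and continuing, we find that all zeros after $s'$ are simple and more than $\tau$ apart. So (ii) gives a). For b), note that either $s>r+\tau$, and then $s=s'$ is simple by (i), or $s'<s+\tau\le3\tau$.
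\end{proof}

In particular, if $y$ solves \eqref{lin} on $\R$ with all states in $\Sigma$, then every zero of $y_0$ is simple.

\subsection{The leading eigenspace}
The linearization at zero is \eqref{lin} with constant coefficients. Let $A$ be the tridiagonal matrix of its undelayed terms, and $q(\lambda)=\det(\lambda-A)$. Expansion along the last row gives the characteristic function
\[
\chi(\lambda)=q(\lambda)+b_0\cdots b_N\,e^{-\lambda\tau}.
\]
The off-diagonal entries of $A$ enter $q$ only through the products $a_{i+1}b_i\ge0$. So $q$ is also the characteristic polynomial of a real symmetric matrix, and its zeros $\nu_0,\dots,\nu_N$ are real. (Thus $\chi$ has the form studied in \cite{BHIT} for unidirectional coupling.) Since $|q(\sigma+is)|$ increases strictly with $|s|$, the only roots of $\chi$ with real part $\sigma$ are $\sigma\pm i\omega$. They are simple, because at a nonreal root
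\[
\chi'(\lambda)=q(\lambda)\Big(\tau+\sum_j\frac1{\lambda-\nu_j}\Big),
\]
where $q(\lambda)\ne0$ and the sum has nonzero imaginary part.

The standard spectral decomposition (\cite{HL}, Chapter 7) now gives an $S(t)$-invariant splitting $\X=\Xu\oplus\ker\pr$, where $\pr$ is the spectral projection onto the two-dimensional real eigenspace $\Xu$ of $\sigma\pm i\omega$. On $\Xu$, in suitable coordinates, $e^{-\sigma t}S(t)$ is the rotation by $\omega t$, while on $\ker\pr$ it tends to zero. Hence $L:=e^{-2\pi\sigma/\omega}S(2\pi/\omega)$ satisfies
\[
L\xi=\xi\quad(\xi\in\Xu),\qquad L^n\psi\to\pr\psi\quad(\psi\in\X),\qquad L\Sigma\subset\Sigma.
\]

\begin{lem}\label{spec}
{\rm a)} $\Xu\setminus\{0\}\subset\Sigma$. \quad {\rm b)} $\Sigma\cap\ker\pr=\emptyset$.
\end{lem}

\begin{proof}
Ad a): The nonnegative states span $\X$, so one of them, $\psi$, has $\pr\psi\ne0$. Then $\pr\psi=\lim L^n\psi\in\Sigma$. The forward orbit of $\pr\psi$ under $S(t)$ stays in $\Sigma$ and meets every ray of $\Xu$.

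Ad b): Let $\ell:\X\to\R^2$ be the linear map with $\ell\,\by(t)=(y_0(t),y_1(t))$. By Lemma \ref{strict} b), $\ell L^n$ has no zero in $\Sigma$ once $2\pi n/\omega>3\tau$. In view of a), $\ell$ therefore maps $\Xu$ isomorphically onto $\R^2$.

Suppose that $\psi\in\Sigma\cap\ker\pr$. By Lemma \ref{strict} a) we may assume that $\psi$ is interior to $\Sigma$. Define $\xi_n\in\Xu$ by $\ell\xi_n=\ell L^n\psi$. Then $\xi_n\to0$, so $\psi-\xi_n\in\Sigma$ for large $n$. But $\ell L^n(\psi-\xi_n)=0$, a contradiction.
\end{proof}

\section{The invariant manifold and a map of an interval}

We recall the local strong unstable manifold (\cite{HPS}, Theorem 5.1 and Corollary 5.4, applied to a time-$t$ map; it is called $\Wu(\bar r)$ in \cite{IL}). It is a graph
\[
\Wu=\{\xi+\wu(\xi)\mid\xi\in U\}
\]
over an open disk $U\subset\Xu$ around $0$, where $\wu:U\to\ker\pr$ is $C^1$, $\wu(0)=0$ and $D\wu(0)=0$. Every state in $\Wu$ lies on a solution $x$ defined on $\R$ such that $\bx(t)\in\Wu$ for all sufficiently negative $t$, and $\bx(t)\to0$ as $t\to-\infty$. No other property is needed.

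Since $\Wu$ is tangent to $\Xu$ and $\Phi_t$ is $C^1$, the following holds. If $\psi_n\ne\tilde\psi_n$ lie in $\Wu$ and both tend to $0$, then along a subsequence there is $\xi\in\Xu\setminus\{0\}$ with
\begin{equation}\label{blow}
\frac{\Phi_t\psi_n-\Phi_t\tilde\psi_n}{\|\psi_n-\tilde\psi_n\|}\to S(t)\xi\qquad\text{for every }t\ge0.
\end{equation}

\subsection{The global manifold and its closure}
Put $W:=\bigcup_{t\ge0}\Phi_t(\Wu)$. This set is connected, and $\Phi_tW=W$ for $t\ge0$.

Its closure $\Wc$ is compact, by the usual argument for point dissipative systems \cite{Hale}, which we recall. The states $\bx(t)$ of solutions with $\|\bx\|\le R+1$ on $[t-\tau,t]$ form a precompact set $K_0$, by the Arzel\`a-Ascoli theorem. Let $K$ be a compact set containing $K_0$ and a neighborhood of $0$ in $\Wu$. By (D), each point of $K$ has a neighborhood which some $\Phi_t$ with $t\ge1$ maps into $K_0$. Take a finite subcover, and let $t^*$ be the largest of its times. Each orbit starting in $K$ returns to $K$ at a time in $[1,t^*]$. So $W$ lies in the compact set $\bigcup_{0\le t\le t^*}\Phi_tK$.

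Each $\Phi_t$ is thus a homeomorphism of $\Wc$, and we obtain a continuous flow on $\Wc$ that leaves $W$ and $\Wc\setminus W$ invariant. A \emph{solution in $\Wc$} means a solution on $\R$ given by this flow. For $\psi\in\Wc$ and the solution $x$ with $\bx(0)=\psi$, define the continuous map
\[
\Pi\psi:=(x_0(0),\dot x_0(0))\in\R^2.
\]

\begin{lem}\label{graph}
\begin{enumerate}
\item[a)] The difference of any two distinct states in $\Wc$ lies in $\Sigma$.
\item[b)] The maps $\pr$ and $\Pi$ are homeomorphisms of $\Wc$ onto their images.
\item[c)] The sets $\pr(W)\subset\Xu$ and $\Pi(W)\subset\R^2$ are open.
\end{enumerate}
\end{lem}

\begin{proof}
Ad a): Let $x\ne\tilde x$ be solutions in $W$, with difference $y$. Apply \eqref{blow} to their states at the times $-n$. By Lemmas \ref{spec} a) and \ref{strict} a), some $S(t)\xi$ is interior to $\Sigma$. Hence $\by(t-n)\in\Sigma$ for some $n>t$, and Lemma \ref{inv} gives $\by(0)\in\Sigma$. The assertion extends to $\Wc$ because $\Sigma\cup\{0\}$ is closed.

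Ad b): By compactness, only injectivity has to be shown. For $\pr$ it follows from a) and Lemma \ref{spec} b). For $\Pi$, note that the difference $y$ of two distinct solutions in $\Wc$ has all its states in $\Sigma$, so the zeros of $y_0$ are simple.

Ad c): $W$ is the union of the images of the continuous injections $U\ni\xi\mapsto\Phi_t(\xi+\wu(\xi))$. Their compositions with $\pr$ or $\Pi$ are continuous injections of an open disk into a plane. By invariance of domain, such maps have open images.
\end{proof}

\subsection{Successive extrema}

\begin{lem}\label{osc}
There is $T_0>0$ such that for every nonzero solution $x$ in $\Wc$:
\begin{enumerate}
\item[a)] all zeros of $\dot x_0$ are simple;
\item[b)] every open interval of length $T_0$ contains a zero of $\dot x_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Ad a): The derivative $\dot x$ solves a system \eqref{lin} on $\R$. Its states are nonzero, since $x$ is not an equilibrium. They are limits of the quotients $(\bx(t+\varepsilon)-\bx(t))/\varepsilon$, so they lie in $\Sigma$ by Lemma \ref{graph} a). Now apply Lemma \ref{strict} b).

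Ad b): If there is no such $T_0$, then there are states $\psi_n\in\Wc\setminus\{0\}$ whose solutions have zeroth components monotone on $[-n,n]$. We may assume $\psi_n\to\psi$. For the solution $x$ through $\psi$, the function $x_0$ is bounded and monotone on $\R$, so it has limits at $\pm\infty$. Along any solution in the $\alpha$- or $\omega$-limit set of $\psi$, the zeroth component equals the corresponding limit, and hence $\Pi$ is constant. By injectivity of $\Pi$, such a solution is an equilibrium, that is, zero. So both limits vanish, which gives $x_0\equiv0$ and $\psi=0$.

For large $n$ we then have $\pr\psi_n\in U$, and injectivity of $\pr$ on $\Wc$ forces $\psi_n\in\Wu$. By \eqref{blow} with $\tilde\psi_n=0$, some nonzero solution $y$ of the linearization with states in $\Xu$ has $y_0$ monotone on $[0,\infty)$. This is impossible, since $y_0(t)=\kappa e^{\sigma t}\cos(\omega t+\varphi)$ with $\kappa\ne0$.
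\end{proof}

Consider the compact set
\[
J:=\{s\in\R\mid(s,0)\in\Pi(\Wc)\}.
\]
For $s\in J$ let $\psi_s\in\Wc$ be the state with $\Pi\psi_s=(s,0)$. It depends continuously on $s$, and $\psi_0=0$. For $s\ne0$ let $x$ be the solution with $\bx(0)=\psi_s$, and let $T(s)\in(0,T_0)$ be the first positive zero of $\dot x_0$. We define $h:J\to J$ by $h(0):=0$ and
\[
h(s):=x_0(T(s)),\qquad\text{so that}\qquad\psi_{h(s)}=\Phi_{T(s)}\psi_s.
\]
By Lemma \ref{osc}, every nonzero solution in $\Wc$ passes through some $\psi_s$, and then the numbers $h^n(s)$, $n\in\mathbb Z$, are the successive extremal values of $x_0$. They are attained at times that tend to $\pm\infty$ with $n$.

\begin{prop}\label{interval}
The set $J_W:=\{s\in J\mid\psi_s\in W\}$ is an interval $(\alpha,\beta)$ with $\alpha<0<\beta$. The map $h$ is a decreasing homeomorphism of $[\alpha,\beta]$, and
\[
h^{2n}(s)\uparrow\beta,\qquad h^{2n+1}(s)\downarrow\alpha\qquad(0<s<\beta,\ n\to\infty).
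\]
\end{prop}

\begin{proof}
The functions $\dot x_0$ and $\ddot x_0$ depend continuously on time and on the initial state in $\Wc$, and the zeros $0$ and $T(s)$ of $\dot x_0$ are simple. So $T$ and $h$ are continuous on $J\setminus\{0\}$. As $T$ is bounded, $h$ is continuous at $0$ as well. Passing to the preceding extremum inverts $h$. Hence $h$ is a homeomorphism of the compact set $J$, and $h(J_W)=J_W$.

By Lemma \ref{graph} c), $J_W$ is open in $\R$. Its component $(\alpha,\beta)$ containing the fixed point $0$ is mapped onto itself by $h$. Solutions in $W$ tend to zero as $t\to-\infty$, so
\begin{equation}\label{back}
h^{-n}(s)\to0\qquad(s\in J_W,\ n\to\infty).
\end{equation}
Thus each $s\in J_W$ has a backward iterate in $(\alpha,\beta)$, and therefore $J_W=(\alpha,\beta)$.

The homeomorphism $h$ of $[\alpha,\beta]$ is monotone. Maxima and minima of $x_0$ alternate, so $h(s)-s$ and $h^2(s)-h(s)$ have opposite signs for $s\ne0$. Hence $h$ is decreasing, and $h^2$ is an increasing homeomorphism of $[0,\beta]$. By \eqref{back}, it satisfies $h^2(s)>s$ for all $s\in(0,\beta)$. So $h^{2n}(s)$ increases to $\beta$, and $h^{2n+1}(s)$ decreases to $h(\beta)=\alpha$.
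\end{proof}

\section{The main theorem}

We can now prove Theorem 4.2 of \cite{IL}.

\begin{thm}\label{main}
Let system \eqref{sys} satisfy {\rm(D)} and {\rm(A)}.
\begin{enumerate}
\item[a)] The set $\pr(W)$ is open in $\Xu$, and $W=\{\xi+w(\xi)\mid\xi\in\pr(W)\}$ for a continuous map $w:\pr(W)\to\ker\pr$. Moreover, $\Wc\setminus\{0\}\subset\Sigma$.
\item[b)] There is a nonconstant periodic solution $p$ whose orbit $\mathcal O=\{\mathbf p(t)\mid t\in\R\}$ is the $\omega$-limit set of every state in $W\setminus\{0\}$.
\item[c)] $\Wc\setminus W=\mathcal O$.
\item[d)] The curve $t\mapsto\pr\mathbf p(t)$, taken over a minimal period, is a simple closed curve in $\Xu$, and $\pr(W)$ is its interior.
\end{enumerate}
\end{thm}

\begin{proof}
Ad a): This is contained in Lemma \ref{graph}, since $0\in W$. The map $w$ is given by $w(\pr\psi)=\psi-\pr\psi$.

Ad b): Since $h$ interchanges $\alpha$ and $\beta$, the solution $p$ through $\psi_\beta$ is periodic and nonconstant, and its orbit $\mathcal O$ contains $\psi_\alpha$. As $\beta\notin J_W$, we have $\mathcal O\subset\Wc\setminus W$.

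The extremal values along a nonzero solution in $W$ alternate in sign, so the solution passes through some $\psi_s$ with $0<s<\beta$. All its later states have the form $\Phi_t\psi_{h^n(s)}$ with $0\le t\le T_0$, where $n\to\infty$ as time increases. By Proposition \ref{interval}, its $\omega$-limit set lies in $\mathcal O$ and contains $\psi_\beta$. Being invariant, it equals $\mathcal O$.

Ad c): The compact set $\{\Phi_t\psi_s\mid0\le t\le T_0,\ \alpha\le s\le\beta\}$ contains $W$, by Lemma \ref{osc} b), and is contained in $W\cup\mathcal O$. Hence $\Wc\subset W\cup\mathcal O$.

Ad d): Since $\pr$ is injective on $\Wc$, the set $\Gamma:=\pr(\mathcal O)$ is a simple closed curve disjoint from $\pr(W)$. By c) and compactness, $\pr(W)\cup\Gamma$ is closed. So the nonempty, bounded, connected set $\pr(W)$ is both open and closed in $\Xu\setminus\Gamma$. It is therefore a bounded component of $\Xu\setminus\Gamma$. By the Jordan curve theorem there is exactly one such component, the interior of $\Gamma$.
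\end{proof}

\begin{rem}
1) The proof also describes the outward spiraling. Along each nonzero solution in $W$, the maxima of $x_0$ increase strictly from $0$ to $\beta$ and the minima decrease strictly from $0$ to $\alpha$. The component $p_0$ has exactly one local maximum and one local minimum per minimal period.

2) The dissipativity in (D) served only to make $\Wc$ compact, and the uniqueness of the equilibrium was used only within $\Wc$.
\end{rem}

\end{document}
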